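\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sres}{Sres}
\DeclareMathOperator{\Sylv}{Sylv}
\DeclareMathOperator{\Vand}{Vand}
\DeclareMathOperator{\sg}{sg}
\newcommand{\bF}{{\boldsymbol F}}
\newcommand{\ba}{{\boldsymbol a}}
\newcommand{\bb}{{\boldsymbol b}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}

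\begin{document}

\title[Poisson Formulas and Sylvester Sums]{Poisson Formulas and Sylvester Sums
for Subresultants in Multiple Roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express every subresultant of $n+1$ forms in $n+1$ variables as an
alternating product of generalized Vandermonde determinants at the common roots
of $n$ of them, assuming only that these roots are finite in number. In contrast
with the formula of D'Andrea, Krick and Szanto, no auxiliary subresultant or
monomial basis appears. We deduce multivariate versions of Sylvester's single
and double sums, in all degrees and for arbitrary multiplicities.
\end{abstract}

\maketitle

\section{Introduction}

D'Andrea, Krick and Szanto found a Poisson-like formula for Chardin's
multivariate subresultants \cite{Cha95} of $f_1,\dots,f_{n+1}$, first when the
common roots of $f_1,\dots,f_n$ are simple \cite{DKS06} and then for multiple
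roots \cite[Th.~3.4]{DKS13}. Their formula is only partly a formula in roots. It
is a quotient of two determinants in the roots, multiplied by subresultants of
the leading forms of $f_1,\dots,f_n$, and these have to be computed from the
coefficients. It is proved in characteristic zero, for systems without roots at
infinity whose quotient algebra has a monomial basis of a prescribed shape.

\smallskip
The univariate questions of \cite{DKS13} have since been answered. Closed
formulas for subresultants of all orders were obtained in \cite{BDKSV17} for two
pure powers and in \cite{DKSV19} in general, and Roy and Szpirglas \cite{RS20}
extended Sylvester's double sums \cite{Syl53} to multiple roots. In several
variables we know of no improvement of \cite[Th.~3.4]{DKS13}. Nor do we know of a
multivariate version of Sylvester's sums, a problem raised in \cite{DHKS07}, even
for simple roots.

\smallskip
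Here we give both. Our main result, Theorem~\ref{main}, writes any subresultant
as an alternating product of determinants whose entries are values of
differential operators at the roots. The subresultants of the leading forms and
the monomial basis disappear. The formula holds in every degree and every
characteristic, for every system $f_1,\dots,f_n$ with finitely many projective
roots. The new ingredient is to prolong the operators describing the
multiplicity structure of a root to the powers of the ideal.
Theorem~\ref{sums} then gives single and double sums in the same generality. For
$n=1$ they are the sums of Sylvester and of Roy and Szpirglas.

\smallskip
Section~\ref{s2} reviews the univariate sums, and extends to all orders the
formula in differences of roots given in \cite[Th.~2.7]{DKS13} for order one.
Section~\ref{s3} contains the Poisson-like formula. Section~\ref{s4} contains the
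single and double sums, and also $(n+1)$-fold sums in which all the polynomials
play the same role.

\section{Univariate Case: Sums in differences of roots}\label{s2}

\subsection{Notation}
Let the $\alpha_i$ and $\beta_j$ be distinct indeterminates, and let
$$f=\prod_{i=1}^m(x-\alpha_i)^{d_i},\qquad g=\prod_{j=1}^{m'}(x-\beta_j)^{e_j}$$
have degrees $d$ and $e$. For $0\le k\le d<e$ or $0\le k<d=e$, we denote by
$\Sres_k(f,g)$ their $k$-th subresultant polynomial, with the sign convention of
\cite{DKS13}. We put $\cR(X,Y):=\prod_{y\in X,\,z\in Y}(y-z)$.

Throughout the paper, unions of lists are concatenations. For a sublist $I$ of a
given list, $I^c$ is the complementary sublist and $\sg(I)$ is the sign of the
permutation $(I,I^c)$.

\subsection{Sylvester sums}
If all roots are simple and form the sets $A$ and $B$, Sylvester's identity
\cite{Syl53,DHKS07} states that, for $p+q=k$,
\begin{equation}\label{syl}
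\binom kp\Sres_k(f,g)=(-1)^{p(d-k)}\,\Sylv^{p,q},
\end{equation}
where
$$\Sylv^{p,q}:=\sum_{\substack{A'\subset A,\ |A'|=p\\ B'\subset B,\ |B'|=q}}
\cR(x,A'\cup B')\,
\frac{\cR(A',B')\,\cR(A\setminus A',B\setminus B')}
{\cR(A',A\setminus A')\,\cR(B',B\setminus B')}.$$
For multiple roots, let $\Lambda$ be the list of the $d$ linear forms
$P\mapsto P^{(c)}(\alpha_i)/c!$ with $c<d_i$, and let $\Lambda'$ be the analogous
list for $g$. Let $V(I)$ be the matrix of values of a list $I$ of linear forms on
$1,z,\dots,z^{|I|-1}$. Roy and Szpirglas \cite{RS20} proved that \eqref{syl}
remains true, up to sign, if $\Sylv^{p,q}$ is replaced by
\begin{equation}\label{rs}
\sum_{I}\sg(I)\,\frac{\det V(I\cup\{\mathrm{ev}_x\})\,\det V(I^c)}
{\det V(\Lambda)\,\det V(\Lambda')},
\end{equation}
where $I\subset\Lambda\cup\Lambda'$ has $p$ members in $\Lambda$ and $q$ in
$\Lambda'$. This is the expression that we generalize in Section~\ref{s4}.

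\subsection{A closed formula for all orders}
The minors in \eqref{rs} are in general not products of differences of roots.
The classical description of subresultants by residues gives a formula in such
differences. It will not be needed later.

Set $g_i:=fg/(x-\alpha_i)^{d_i}$. For $\kappa=(k_1,\dots,k_m)$, take variables
$u_{i,a}$ with $1\le a\le k_i$, put $z_{i,a}:=\alpha_i+u_{i,a}$, and define the
power series
$$\Phi_\kappa:=\prod_i\prod_{a<b}(u_{i,a}-u_{i,b})\ \cdot\
\prod_{i\ne j}\prod_{a,b}(z_{i,a}-z_{j,b})\ \cdot\
\prod_{i,a}\frac{x-z_{i,a}}{g_i(z_{i,a})}.$$
Its coefficients are obtained from the expansion
$$(\alpha_i-\gamma+u)^{-\mu}=\sum_{c\ge0}(-1)^c\binom{\mu-1+c}{c}
\frac{u^c}{(\alpha_i-\gamma)^{\mu+c}}.$$

\begin{proposition}\label{uni}
With brackets denoting the extraction of a coefficient,
$$\Sres_k(f,g)=(-1)^{k(d-k)}\Res(f,g)
\sum_{\substack{k_1+\dots+k_m=k\\ 0\le k_i\le d_i}}
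\Big[\prod_{i,a}u_{i,a}^{\,d_i-a}\Big]\,\Phi_\kappa .$$
\end{proposition}

\begin{proof}
Let $\ell_i(P):=[u^{d_i-1}]\,(P/g_i)(\alpha_i+u)$ be the residue of $P/(fg)$ at
$\alpha_i$, and let $\ell:=\sum_i\ell_i$. For simple roots, the case $p=k$ of
\eqref{syl} reads
$$\Sres_k(f,g)=(-1)^{k(d-k)}\,\frac{\Res(f,g)}{k!}\
\ell^{\otimes k}\Big(\prod_{a\ne b}(z_a-z_b)\prod_a(x-z_a)\Big).$$
Now $\ell(P)$ is the coefficient of degree $d-1$ of $Pg^{-1}\bmod f$, so it is a
polynomial in the coefficients of $f$ and $g$ divided by $\Res(f,g)$. The
identity therefore holds for multiple roots too.

Expand $\ell^{\otimes k}$ and group the terms in which each $\ell_i$ occurs $k_i$
times. After division by $k!$, such a group contributes
$$\frac1{k_1!\cdots k_m!}\Big[\prod_{i,a}u_{i,a}^{\,d_i-1}\Big]\
\Phi_\kappa\prod_i\det\big(u_{i,a}^{\,b-1}\big)_{1\le a,b\le k_i}.$$
Since $\Phi_\kappa$ is alternating in $u_{i,1},\dots,u_{i,k_i}$, each of the
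$k_i!$ terms of the $i$-th determinant contributes as much as
$\prod_au_{i,a}^{a-1}$. The contribution is zero if some $k_i>d_i$.
\end{proof}

For $k=1$ this is \cite[Th.~2.7]{DKS13}.

\section{Multivariate Case: A Poisson-like formula entirely in roots}\label{s3}

\subsection{Notation}
Let $K$ be an algebraically closed field of any characteristic, let $n\ge1$, and
let $R:=K[x_1,\dots,x_{n+1}]$. We denote by $R_j$ the space of forms of degree
$j$ and by $\cM_j$ its list of monomials. Let $F_1,\dots,F_{n+1}$ be forms of
positive degrees $D_1,\dots,D_{n+1}$, and put $f_i:=F_i|_{x_{n+1}=1}$ and
$\widetilde f_i:=F_i|_{x_{n+1}=0}$. For $\ba\in\N^s$, where $0\in\N$, and
$L\subset\{1,\dots,n+1\}$, we write
$$F^\ba:=\prod_iF_i^{a_i},\qquad \ba\cdot D:=\sum_ia_iD_i,\qquad
D_L:=\sum_{i\in L}D_i.$$
For $0\le s\le n+1$, define $H_s(j)$ by
$$\sum_jH_s(j)z^j=\frac{\prod_{i\le s}(1-z^{D_i})}{(1-z)^{n+1}}.$$
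We fix $t\ge0$ and set
$$\bF:=(F_1,\dots,F_n),\qquad h:=H_n,\qquad t':=t-D_{n+1},$$
and $k:=H_{n+1}(t)=h(t)-h(t')$. For a list $U$ of polynomials and a list $\Gamma$
of linear forms, the \emph{generalized Vandermonde matrix} is
$V_U(\Gamma):=(\lambda(u))_{u\in U,\,\lambda\in\Gamma}$. In negative degrees all
lists are empty and all determinants equal $1$.

\smallskip
We recall the definition of subresultants. Suppose that $F_1,\dots,F_s$ have
indeterminate coefficients, and let $C_\bullet$ be the degree $j$ part of their
Koszul complex over the field of fractions. It is a resolution of
$(R/(F_1,\dots,F_s))_j$. For $p\ge1$ choose a list $b_p$ in $C_p$ such that
$\partial b_p$ is a basis of $\partial C_p$. For a list $\cS$ of $H_s(j)$ forms of
degree $j$, set
\begin{equation}\label{def}
\Delta_\cS(F_1,\dots,F_s):=[\partial b_1,\cS]\,
\prod_{p\ge1}[\partial b_{p+1},b_p]^{(-1)^p},
\end{equation}
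where brackets now denote determinants in the monomial bases. This does not depend
on the $b_p$ \cite[App.~A]{GKZ94}. When $\cS$ consists of monomials it is, up to
sign, Chardin's subresultant, which has the following properties \cite{Cha95}.
\begin{enumerate}
\item[(S1)] It is a polynomial over $\Z$ in the coefficients of the $F_i$.
\item[(S2)] It is homogeneous of degree $H_{s-1}(j-D_s)$ in the coefficients of
$F_s$, and symmetrically for the other forms.
\item[(S3)] For forms over any field, it is non-zero if and only if $\cS$ spans
$(R/(F_1,\dots,F_s))_j$.
\end{enumerate}
By multilinearity, $\Delta_\cS$ is a polynomial for arbitrary lists $\cS$ as well,
so it can be specialized. By \eqref{def}, it is an alternating multilinear function
of the classes of the members of $\cS$ modulo $(F_1,\dots,F_s)$.

\smallskip
The result that we improve is the following. Let $\cT_j$ be a set of
$h(j)-h(j-1)$ monomials of degree $j$ in $x_1,\dots,x_n$. For $j\le t'$ it is
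required to consist of the monomials divisible by no $x_i^{D_i}$. Put
$\cT:=\bigcup_j\cT_j$, and write $\cT_{\le t'}$ and $\cT_{>t}$ for the partial
unions.

\begin{theorem}[{\cite[Th.~3.4]{DKS13}}]\label{old}
Assume that $\operatorname{char}K=0$, that $f_1,\dots,f_n$ have no roots at
infinity, and that $\cT$ is a basis of $A:=K[x_1,\dots,x_n]/(f_1,\dots,f_n)$. For
any basis $\Lambda$ of $A^*$ and any set $\cS$ of $k$ monomials of degree $t$,
dehomogenized on the right-hand side,
$$\Delta_\cS(F_1,\dots,F_{n+1})=\pm\Big(\prod_{j=t'+1}^t
\Delta_{\cT_j}(\widetilde f_1,\dots,\widetilde f_n)\Big)
\frac{\det V_{\cS\cup\cT_{>t}\cup f_{n+1}\cT_{\le t'}}(\Lambda)}
{\det V_\cT(\Lambda)}.$$
\end{theorem}

\subsection{Factorizations of subresultants}
The next two lemmas are polynomial identities, so they hold for arbitrary forms.
The first is an instance of the multiplicativity of determinants of complexes
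\cite[App.~A]{GKZ94}.

\begin{lemma}\label{split}
Let $1\le s\le n+1$. Let $\cS$ be a list of $H_s(j)$ forms of degree $j$, and $U$
a list of $H_{s-1}(j-D_s)$ forms of degree $j-D_s$. Then
$$\Delta_{\cS\cup F_sU}(F_1,\dots,F_{s-1})=
\pm\,\Delta_\cS(F_1,\dots,F_s)\,\Delta_U(F_1,\dots,F_{s-1}).$$
\end{lemma}

\begin{proof}
We may assume that all the forms are generic. Let $C$ and $\overline C$ be the
parts of degrees $j$ and $j-D_s$ of the Koszul complex of $F_1,\dots,F_{s-1}$.
Choose lists $b_p$ and $c_p$ for them as in \eqref{def}, and put $c_0:=U$. The
degree $j$ part of the Koszul complex of $F_1,\dots,F_s$ is
$$C'_p=C_p\oplus\overline C_{p-1},\qquad
\partial(y,z)=(\partial y\pm F_sz,\ \partial z).$$
Set $b'_p:=(b_p,0)\cup(0,c_{p-1})$. Then
$[\partial b'_1,\cS]=\pm[\partial b_1,\cS,F_sU]$ and, by block triangularity,
$$[\partial b'_{p+1},b'_p]=\pm[\partial b_{p+1},b_p]\,[\partial c_p,c_{p-1}]
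\qquad(p\ge1).$$
All these determinants are non-zero, since $\cS$ and $U$ are generic and $F_s$ is
not a zero divisor modulo $F_1,\dots,F_{s-1}$. Hence $\partial b'_p$ is a basis of
$\partial C'_p$ for all $p\ge1$. Substituting into \eqref{def} gives the claim.
\end{proof}

\begin{lemma}\label{powers}
For each $i\le j$ let $U_i$ be a list of $H_s(i)$ forms of degree $i$. Then
$$\Big[\bigcup_{\ba\in\N^s}F^\ba\,U_{j-\ba\cdot D}\Big]=
\pm\prod_{\ba\in\N^s}\Delta_{U_{j-\ba\cdot D}}(F_1,\dots,F_s).$$
\end{lemma}

\begin{proof}
For $s=0$ this is the definition. For $s\ge1$ put
$$U'_i:=\bigcup_{c\ge0}F_s^cU_{i-cD_s}=U_i\cup F_sU'_{i-D_s},$$
a list of $H_{s-1}(i)$ forms. Lemma~\ref{split} and induction on $i$ give
$$\Delta_{U'_i}(F_1,\dots,F_{s-1})=
\pm\prod_{c\ge0}\Delta_{U_{i-cD_s}}(F_1,\dots,F_s).$$
Now apply the statement for $s-1$ to the lists $U'_i$.
\end{proof}

\subsection{Prolongations and Vandermonde determinants}
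From now on we assume that the set $Z\subset\PP^n$ of common roots of $\bF$ is
finite.

For each $\xi\in Z$ choose a coordinate that does not vanish at $\xi$. Setting it
equal to $1$ gives a ring homomorphism from $R$ to the local ring $O_\xi$ of
$\PP^n$ at $\xi$, through which linear forms on $O_\xi$ act on $R$. Let
$Q_\xi\subset O_\xi$ be the ideal generated by $\bF$. The space $(O_\xi/Q_\xi)^*$
is the inverse system of the root. Its elements are finite combinations of the
operators $\partial_\alpha|_\xi$ that extract Taylor coefficients at $\xi$. As in
\cite{DKS13}, let $\Lambda$ be a union of bases of these spaces, one for each
$\xi\in Z$.

The ring $R/(\bF)$ is Cohen--Macaulay of dimension one, so $(\bF)$ is saturated.
Thus a form lies in $(\bF)$ exactly when it is killed by $\Lambda$, and for every
$j$ we can select a sublist
$$\Lambda_j\subset\Lambda,\qquad|\Lambda_j|=h(j),$$
which is a basis of the dual of $(R/(\bF))_j$. For $j\ge\sum_{i\le n}(D_i-1)$ it
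is all of $\Lambda$.

\begin{definition}
Let $\lambda\in(O_\xi/Q_\xi)^*$ and $\ba\in\N^n$. A \emph{prolongation}
$\lambda^{[\ba]}$ of $\lambda$ is a linear form on $O_\xi$ such that, for all
$P\in O_\xi$ and all $\bb\in\N^n$ with $|\bb|=|\ba|$,
\begin{equation}\label{prol}
\lambda^{[\ba]}(P\,F^\bb)=
\begin{cases}\lambda(P)&\text{if }\bb=\ba,\\0&\text{otherwise.}\end{cases}
\end{equation}
\end{definition}

Prolongations exist. Indeed, $\bF$ is a regular sequence in $O_\xi$, so
$Q_\xi^c/Q_\xi^{c+1}$ is a free $O_\xi/Q_\xi$-module on the $F^\bb$ with $|\bb|=c$
\cite[Th.~16.2]{Mat86}. Hence \eqref{prol} defines a linear form on
$Q_\xi^{|\ba|}$, which we extend arbitrarily. A prolongation kills
$Q_\xi^{|\ba|+1}$, so it is again a finite combination of the
$\partial_\alpha|_\xi$. Condition \eqref{prol} involves only $Q_\xi$ and the
classes of the $F_i$ modulo $Q_\xi^2$. Two cases are worth writing down.
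\begin{itemize}
\item If $\xi$ is simple, with Jacobian matrix $M_\xi$, and $\lambda$ is the
evaluation at $\xi$, we can take
\begin{equation}\label{simple}
\lambda^{[\ba]}(P)=\text{the coefficient of }y^\ba\text{ in }P(\xi+M_\xi^{-1}y).
\end{equation}
\item If $n=1$, $f_1=(x_1-\xi)^\mu w$ with $w(\xi)\ne0$, and
$\lambda=\partial_c|_\xi$, we can take
$\lambda^{[a]}(P)=\partial_{a\mu+c}|_\xi(P/w^a)$.
\end{itemize}

\begin{definition}
Fix prolongations of the members of $\Lambda$, and set
$$\Lambda_j^+:=\big(\lambda^{[\ba]}:\ \ba\in\N^n\setminus\{0\},\
\lambda\in\Lambda_{j-\ba\cdot D}\big),\qquad
v_j:=\det V_{\cM_j}(\Lambda_j\cup\Lambda_j^+).$$
The matrix is square because $\sum_\ba h(j-\ba\cdot D)=\dim R_j$. For a list
$\Gamma$ of $h(j)$ linear forms on $(R/(\bF))_j$, the \emph{normalized Vandermonde
determinant} is
$$\Vand_j(\bF;\Gamma):=\det V_{\cM_j}(\Gamma\cup\Lambda_j^+)
\prod_{\emptyset\ne L\subset\{1,\dots,n\}}v_{j-D_L}^{(-1)^{|L|}}.$$
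\end{definition}

The next proposition justifies this definition, and expresses in roots all the
subresultants of the $n$ forms $\bF$. For simple affine roots and $\Gamma=\Lambda$,
a related formula for the square of a Vandermonde determinant is due to Macaulay
\cite[\S10]{Mac02} and to D'Andrea and Jeronimo \cite{DJ05}.

\begin{proposition}\label{key}
All the $v_j$ are non-zero. For every list $U$ of $h(j)$ forms of degree $j$ and
every $\Gamma$ as above,
\begin{equation}\label{keyeq}
\det V_U(\Gamma)=\pm\Vand_j(\bF;\Gamma)\,\Delta_U(\bF),
\end{equation}
with a sign independent of $U$ and $\Gamma$. In particular, up to sign,
$\Vand_j(\bF;\Gamma)$ does not depend on the choices made.
\end{proposition}

\begin{proof}
For each $i$ choose a list $U_i$ in $R_i$ such that $V_{U_i}(\Lambda_i)$ is the
identity matrix. Put
$$w_i:=\Delta_{U_i}(\bF),\qquad
\cP_j:=\bigcup_{\bb\in\N^n}F^\bb\,U_{j-\bb\cdot D}.$$
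The entries of $V_{\cP_j}(\Lambda_j\cup\Lambda_j^+)$ are the values
$\lambda^{[\ba]}(F^\bb u)$, where $\lambda^{[0]}=\lambda$. By \eqref{prol}, they
vanish if $|\bb|\ge|\ba|$ and $\bb\ne\ba$, and the blocks with $\bb=\ba$ are
identity matrices. So this matrix is unitriangular when the multi-indices are
ordered by their length. It is also the product of the coefficient matrix of
$\cP_j$ and $V_{\cM_j}(\Lambda_j\cup\Lambda_j^+)$. With Lemma~\ref{powers} we get
$v_j\ne0$ and
\begin{equation}\label{vw}
v_j^{-1}=\pm[\cP_j]=\pm\prod_{\ba\in\N^n}w_{j-\ba\cdot D}.
\end{equation}

We invert these relations. The product for $v_{j-D_L}^{-1}$ consists of the factors
of \eqref{vw} in which the support of $\ba$ contains $L$. The sum of $(-1)^{|L|}$
over the subsets $L$ of this support is zero unless $\ba=0$. Therefore
\begin{equation}\label{wv}
w_j=\pm\prod_{L\subset\{1,\dots,n\}}v_{j-D_L}^{(-1)^{|L|+1}}
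=\pm\Vand_j(\bF;\Lambda_j)^{-1}.
\end{equation}
This is \eqref{keyeq} for the bases $U=U_j$ and $\Gamma=\Lambda_j$. Both sides of
\eqref{keyeq} are alternating and multilinear in $U$ and in $\Gamma$, which range
over $(R/(\bF))_j$ and its dual. These spaces have dimension $h(j)$, so the general
case follows.
\end{proof}

\subsection{The Poisson-like formula}
For a list $\cS$ of $k$ forms of degree $t$, consider the square matrix of size
$k+\dim R_{t'}$
$$\cO_\cS:=\begin{array}{|c|c|}
\hline
V_\cS(\Lambda_t)&\mathbf 0\\ \hline
V_{F_{n+1}\cM_{t'}}(\Lambda_t)&V_{\cM_{t'}}(\Lambda_{t'}^+)\\ \hline
\end{array}\ .$$
Its lower left block is a generalized Wronskian matrix of $F_{n+1}$ in the sense of
\cite{DKS13}.

\begin{theorem}\label{main}
Let $F_1,\dots,F_n$ have finitely many common roots in $\PP^n$, with any
multiplicities, and let $F_{n+1}$ be arbitrary. For every $t\ge0$ and every list
$\cS$ of $k$ forms of degree $t$,
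$$\Delta_\cS(F_1,\dots,F_{n+1})=\pm\det(\cO_\cS)
\prod_{\substack{L\subset\{1,\dots,n+1\}\\ L\ne\{n+1\}}}
v_{t-D_L}^{(-1)^{|L|+1}}.$$
\end{theorem}

\begin{proof}
We keep the notation of the previous proof. Multiply the lower rows of $\cO_\cS$ on
the left by the coefficient matrix of $\cP_{t'}$, whose determinant is
$\pm v_{t'}^{-1}$ by \eqref{vw}. This replaces $\cM_{t'}$ by $\cP_{t'}$ in both
lower blocks. The rows indexed by $F^\bb u$ with $\bb\ne0$ now vanish in the
columns $\Lambda_t$, and form a unitriangular matrix in the columns
$\Lambda_{t'}^+$. Hence
$$v_{t'}^{-1}\det(\cO_\cS)=\pm\det V_{\cS\cup F_{n+1}U_{t'}}(\Lambda_t).$$
By \eqref{keyeq}, \eqref{wv} and Lemma~\ref{split}, the right-hand side equals
$$\pm\,w_t^{-1}\,\Delta_{\cS\cup F_{n+1}U_{t'}}(\bF)
=\pm\,w_t^{-1}w_{t'}\,\Delta_\cS(F_1,\dots,F_{n+1}).$$
Finally, \eqref{wv} gives
$$\frac{w_t}{w_{t'}}=\pm\prod_{L\subset\{1,\dots,n+1\}}v_{t-D_L}^{(-1)^{|L|+1}},$$
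and the factor with $L=\{n+1\}$ cancels $v_{t'}^{-1}$.
\end{proof}

For equal degrees and simple roots, only ordinary Hermite interpolation matrices
and the Jacobian determinant $J$ of $f_1,\dots,f_n$ are needed.

\begin{corollary}\label{equal}
Assume that $D_1=\dots=D_n=d$ and that the roots are simple and lie in the chart
$x_{n+1}=1$. Identify $\Lambda$ with $Z$, choose
$\Lambda_0\subset\Lambda_1\subset\cdots$, and put
$\mu_j(\xi):=\#\{c\ge0:\xi\in\Lambda_{j-cd}\}$. Define $\widehat v_j$ and
$\widehat\cO_\cS$ like $v_j$ and $\cO_\cS$, with $\partial_\ba|_\xi$ in place of
each prolongation. Then
$$\Delta_\cS(F_1,\dots,F_{n+1})=\pm\det(\widehat\cO_\cS)
\prod_{L\ne\{n+1\}}\widehat v_{t-D_L}^{\;(-1)^{|L|+1}}
\prod_{\xi\in Z}J(\xi)^{\mu_{t-d}(\xi)-\mu_{t'-d}(\xi)}.$$
\end{corollary}

\begin{proof}
By \eqref{simple}, the prolongations at $\xi$ with $|\ba|=c$ are obtained from the
$\partial_\ba|_\xi$ with $|\ba|=c$ through the $c$-th symmetric power of
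$M_\xi^{-1}$, whose determinant is $J(\xi)^{-\binom{c+n-1}{n}}$. Thus
$v_j=\pm\widehat v_j\prod_\xi J(\xi)^{-e_j(\xi)}$, where $e_j(\xi)$ is the sum of
$\binom{c+n-1}{n}$ over the $c$ with $\xi\in\Lambda_{j-cd}$. The determinant of
$\cO_\cS$ changes by the same factor as $v_{t'}$. Since
$(1-z)^n\sum_c\binom{c+n-1}{n}z^c=z/(1-z)$, we have
$$\sum_{L\subset\{1,\dots,n\}}(-1)^{|L|}e_{j-D_L}(\xi)=\mu_{j-d}(\xi).$$
We apply this for $j=t$ and $j=t'$ in Theorem~\ref{main}.
\end{proof}

For unequal degrees, some datum finer than $J$ is unavoidable. Replacing $F_1,F_2$
by $cF_1,c^{-1}F_2$, with $n\ge2$, preserves the roots, their inverse systems and
$J$. But it multiplies $\Delta_\cS$ by $c$ when $t=D_1$ is smaller than all the
other $D_i$.

\begin{remark}
The same tools give back Theorem~\ref{old}, in any characteristic and without the
requirement on $\cT_j$ for $j\le t'$. Put
$E_j:=\bigcup_{i\le j}x_{n+1}^{j-i}\cT_i$ and
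$\widetilde\Delta_i:=\Delta_{\cT_i}(\widetilde f_1,\dots,\widetilde f_n)$. Let the
$F_i$ and the members of the $\cT_i$ be generic forms at first. The coefficient
matrix of $\bigcup_\ba F^\ba E_{j-\ba\cdot D}$ is block triangular with respect to
the powers of $x_{n+1}$. Its diagonal blocks are the matrices of
$\bigcup_\ba\widetilde f^\ba\cT_{i-\ba\cdot D}$ for $i\le j$. Lemma~\ref{powers}, in
$n+1$ and in $n$ variables, and induction on $j$ give
$\Delta_{E_j}(\bF)=\pm\prod_{i\le j}\widetilde\Delta_i$ (compare \cite{DJ05}). By
Lemma~\ref{split},
$$\Delta_\cS(F_1,\dots,F_{n+1})\,\Delta_{E_t}(\bF)=
\pm\Big(\prod_{t'<i\le t}\widetilde\Delta_i\Big)\,
\Delta_{\cS\cup F_{n+1}E_{t'}}(\bF).$$
We specialize this identity. By \eqref{keyeq}, we may replace the two subresultants
of $\bF$ in it by the corresponding Vandermonde determinants at any $h(t)$ members
of $\Lambda$. Laplace expansion along the rows $\cT_{>t}$ then gives
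Theorem~\ref{old}.
\end{remark}

\begin{example}
Let $F_1=x_1^2-\gamma x_2x_3$ and $F_2=\eta\,x_1x_2$ with $\gamma\eta\ne0$, and let
$F_3=c_1x_1+c_2x_2+c_3x_3$. Take $t=2$ and $\cS=\{x_1^2\}$. There is a triple root
$(0:0:1)$, whose inverse system has the basis
$$\lambda_1=\partial_{(0,0)},\qquad\lambda_2=\partial_{(1,0)},\qquad
\lambda_3=\partial_{(0,1)}+\gamma\,\partial_{(2,0)}.$$
There is also a simple root $(0:1:0)$ at infinity, so Theorem~\ref{old} does not
apply. Let $\lambda_4$ be the evaluation at this root. We choose
$\Lambda_0=(\lambda_4)$, $\Lambda_1=(\lambda_1,\lambda_2,\lambda_3)$ and
$\Lambda_2=\Lambda$. By \eqref{simple}, $\Lambda_2^+$ consists of
$-\gamma^{-1}\partial/\partial x_3$ and $\eta^{-1}\partial/\partial x_1$ at
$(0,1,0)$. With $\cM_2=(x_3^2,x_1x_3,x_1^2,x_2^2,x_2x_3,x_1x_2)$ and
$\cM_1=(x_3,x_1,x_2)$, we have $v_0=1$ and
{\small
$$v_2=\det\begin{pmatrix}
1&0&0&0&0&0\\0&1&0&0&0&0\\0&0&\gamma&0&0&0\\0&0&0&1&0&0\\
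0&0&1&0&-\gamma^{-1}&0\\0&0&0&0&0&\eta^{-1}\end{pmatrix},\qquad
\cO_\cS=\begin{pmatrix}0&0&\gamma&0\\c_3&c_1&c_2&0\\0&c_3&\gamma c_1&0\\
0&0&c_3&c_2\end{pmatrix}.$$}%
Theorem~\ref{main} gives
$\Delta_\cS=\pm\det(\cO_\cS)\,v_0^2/v_2=\pm\gamma\eta\,c_2c_3^2$. This agrees with
the defining determinant $[F_1,F_2,x_1F_3,x_2F_3,x_3F_3,x_1^2]$.
\end{example}

\section{Multivariate Case: Sylvester sums}\label{s4}

\subsection{Notation}
We abbreviate $\Delta_\cS:=\Delta_\cS(F_1,\dots,F_{n+1})$. For a list $\Gamma$ of
linear forms on $R_t$, we denote by $F_{n+1}\Gamma$ the list of the linear forms
$P\mapsto\lambda(F_{n+1}P)$ on $R_{t'}$, for $\lambda\in\Gamma$. Besides $\bF$ we
consider the systems
$$\bF':=(F_1,\dots,F_{n-1},F_{n+1}),\qquad
\bF'':=(F_1,\dots,F_{n-1},F_nF_{n+1}).$$
If $\bF$ and $\bF'$ have finitely many roots, then so does $\bF''$. In that case
$\Lambda'_t$ denotes the analogue of $\Lambda_t$ for $\bF'$. The members of
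$\Lambda_t\cup\Lambda'_t$ all vanish on the ideal $(\bF'')$.

\subsection{Single and double sums}
In the following theorem the roots may be multiple, may lie at infinity, and may
be common to all $n+1$ forms. The use of a parameter and a Laplace expansion in its
proof follows the univariate arguments of \cite{DHKS07,DHKS09}.

\begin{theorem}\label{sums}
Let $t\ge0$ and let $\cS$ be a list of $k$ forms of degree $t$.
\begin{enumerate}
\item If $\bF$ has finitely many roots, then
$$\Delta_\cS=\pm\sum_{I\subset\Lambda_t,\ |I|=k}\sg(I)\,
\frac{\det V_\cS(I)\ \Vand_{t'}(\bF;F_{n+1}I^c)}{\Vand_t(\bF;\Lambda_t)}.$$
\item If $\bF$ and $\bF'$ have finitely many roots, then for all $p,q\ge0$ with
$p+q=k$,
$$(-1)^q\binom kp\Delta_\cS=\pm\sum_I\sg(I)\,
\frac{\det V_\cS(I)\ \Vand_t(\bF'';I^c)}
{\Vand_t(\bF;\Lambda_t)\ \Vand_t(\bF';\Lambda'_t)},$$
where $I\subset\Lambda_t\cup\Lambda'_t$ has $p$ members in $\Lambda_t$ and $q$ in
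$\Lambda'_t$. The sign does not depend on $p$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $U$ be a list of forms giving a basis of $(R/(\bF))_{t'}$. Then
$\Delta_U(\bF)\ne0$ by \eqref{keyeq}. By \eqref{keyeq} and Lemma~\ref{split},
\begin{equation}\label{step}
\det V_{\cS\cup F_{n+1}U}(\Lambda_t)=
\pm\Vand_t(\bF;\Lambda_t)\,\Delta_\cS\,\Delta_U(\bF).
\end{equation}

(1) Expand the left-hand side of \eqref{step} along the rows $\cS$. The
complementary minors are
$\det V_U(F_{n+1}I^c)=\pm\Vand_{t'}(\bF;F_{n+1}I^c)\,\Delta_U(\bF)$, with a sign
independent of $I$. It remains to cancel $\Delta_U(\bF)$.

(2) Choose a list $U'$ in $R_t$ such that $V_{U'}(\Lambda'_t)$ is the identity
matrix, and put $E:=U'\cup F_{n+1}U$. We claim that
\begin{equation}\label{mult}
\Delta_E(\bF'')=\pm\,\Delta_{U'}(\bF')\,\Delta_U(\bF).
\end{equation}
It suffices to prove this for generic forms and lists. Write $\Delta^\circ$ for the
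subresultants of $F_1,\dots,F_{n-1}$, and let $Y$ be a generic list of
$H_{n-1}(t'-D_n)$ forms of degree $t'-D_n$. Three applications of
Lemma~\ref{split} give
\begin{align*}
\Delta_E(\bF'')\,\Delta^\circ_Y
&=\pm\Delta^\circ_{U'\cup F_{n+1}(U\cup F_nY)}
=\pm\Delta_{U'}(\bF')\,\Delta^\circ_{U\cup F_nY}\\
&=\pm\Delta_{U'}(\bF')\,\Delta_U(\bF)\,\Delta^\circ_Y .
\end{align*}
Since $\Delta^\circ_Y\ne0$, this proves \eqref{mult}.

For our choice of $U'$, Identities \eqref{keyeq} and \eqref{mult} give
\begin{equation}\label{E}
\Delta_E(\bF'')=\pm\,\Delta_U(\bF)/\Vand_t(\bF';\Lambda'_t)\ne0.
\end{equation}
So $E$ is a basis of $(R/(\bF''))_t$. For a new variable $u$, consider the square
matrix
$$N(u):=\begin{array}{|c|c|}\hline
u\,V_\cS(\Lambda_t)&V_\cS(\Lambda'_t)\\ \hline
V_E(\Lambda_t)&V_E(\Lambda'_t)\\ \hline\end{array}\ .$$
Every member of $\cS$ is a combination of members of $E$ modulo $(\bF'')$. Row
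operations therefore turn the upper blocks into $(u-1)V_\cS(\Lambda_t)$ and
$\mathbf 0$. In the columns $\Lambda'_t$, the rows $F_{n+1}U$ vanish and the rows
$U'$ form the identity matrix. Hence
$$\det N(u)=\pm(u-1)^k\det V_{\cS\cup F_{n+1}U}(\Lambda_t).$$
On the other hand, Laplace expansion along the upper rows and \eqref{keyeq} for
$\bF''$ give
$$\det N(u)=\pm\,\Delta_E(\bF'')\sum_{|I|=k}\sg(I)\,u^{|I\cap\Lambda_t|}
\det V_\cS(I)\,\Vand_t(\bF'';I^c).$$
We compare the coefficients of $u^p$, substitute \eqref{step} and \eqref{E}, and
cancel $\Delta_U(\bF)$.
\end{proof}

For simple affine roots, the last factor in the numerator of (1) is
$\Vand_{t'}(\bF;I^c)\prod_{\xi\in I^c}f_{n+1}(\xi)$, as in Sylvester's single sum.

To recover Section~\ref{s2}, let $n=1$, let $F_1,F_2$ be the homogenizations of
$f(z),g(z)$, and let $t=d+e-k-1$. Take for $\cS$ the homogenizations in degree $t$
of $(x-z)z^i$, $0\le i<k$. Then $\Delta_\cS=\pm\Sres_k(f,g)$ by
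\cite[Lem.~1]{DHKS07}, and $\det V_\cS(I)=\pm\det V(I\cup\{\mathrm{ev}_x\})$. The
subresultants of a single monic polynomial with respect to $1,z,z^2,\dots$ are
$\pm1$, so \eqref{keyeq} shows that each $\Vand_t(\,\cdot\,;\Gamma)$ equals
$\pm\det V(\Gamma)$. Thus the sum in (2) is \eqref{rs}.

\subsection{Sums over the roots of all subsystems}
We end with sums that are symmetric in the $n+1$ forms and use no prolongations.
They compute the product of two subresultants in complementary degrees. Put
$\delta:=\sum_{i=1}^{n+1}(D_i-1)$ and assume $t\le\delta$, so that
$H_{n+1}(\delta-t)=k$.

Let $r_i$ be the resultant of the $\widetilde f_l$ with $l\ne i$. We assume that
$\Res:=\Res(F_1,\dots,F_{n+1})$ and all the $r_i$ are non-zero. Once $\Res\ne0$, the
second condition is achieved by a linear change of coordinates. Let
$A_i:=K[x_1,\dots,x_n]/(f_l:l\ne i)$, and let $Z_i$ and $J_i$ be the set of roots
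and the Jacobian determinant of this subsystem. We use the following properties of
the global residue $\tau_i:A_i\to K$; see \cite{SS75,BCRS96,EM07}.
\begin{itemize}
\item It is a non-zero linear form. It is defined for generic coefficients over
$\Z$ once $r_i$ is inverted, and it commutes with specialization.
\item If the roots are simple, then $\tau_i(P)=\sum_{\xi\in Z_i}P(\xi)/J_i(\xi)$.
\item It vanishes on polynomials of degree less than $\sum_{l\ne i}(D_l-1)$
(Euler--Jacobi theorem).
\end{itemize}

Let $\Lambda^i$ be a union of bases of the inverse systems at the points of $Z_i$,
and let $(P_\lambda)$ be the dual basis of $A_i$. Set
$$\Omega_i:=\big((-1)^{n+1-i}\,\tau_i(P_\lambda P_\mu/f_i)\big)_{\lambda,\mu\in
\Lambda^i},\qquad\Omega:=\Omega_1\oplus\dots\oplus\Omega_{n+1}.$$
The matrix $\Omega$ is block diagonal, with one block for each root. The block of a
simple root $\xi\in Z_i$ is the number $(-1)^{n+1-i}/(f_i(\xi)J_i(\xi))$.

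\begin{theorem}\label{sym}
Under these assumptions, let $\cS$ and $\cS'$ be lists of $k$ forms of degrees $t$
and $\delta-t$, and let $p_1+\dots+p_{n+1}=k$. Then
$$\frac{k!}{p_1!\cdots p_{n+1}!}\,\Delta_\cS\,\Delta_{\cS'}=
\pm\Res\sum_{I,I'}\det V_\cS(I)\,\det(\Omega_{I,I'})\,\det V_{\cS'}(I'),$$
where $I$ and $I'$ range over the sublists of $\Lambda^1\cup\dots\cup\Lambda^{n+1}$
with $p_i$ members in $\Lambda^i$ for each $i$.
\end{theorem}

\begin{proof}
For $P\in R_\delta$, dehomogenized, put $\varphi_i(P):=(-1)^{n+1-i}\tau_i(P/f_i)$.
By the Euler--Jacobi theorem, $\varphi_i$ is a linear form on the one-dimensional
space $(R/(F_1,\dots,F_{n+1}))_\delta$. It is non-zero because $R_\delta$ maps onto
$A_i$. By Euler's identity, the Jacobian determinant of $F_1,\dots,F_{n+1}$ takes the
value $(-1)^{n+1-i}D_if_i(\xi)J_i(\xi)$ at $\xi\in Z_i$. For generic forms, every
$\varphi_i$ therefore sends it to $D_1\cdots D_{n+1}$. So the $\varphi_i$ coincide
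generically, and hence always. We call their common value $\varphi$. It is
homogeneous of degree $-1$ in each $F_i$.

Put $\Psi:=(\varphi(ss'))_{s\in\cS,\,s'\in\cS'}$. We claim that
\begin{equation}\label{dual}
\Delta_\cS\,\Delta_{\cS'}=\pm\Res\cdot\det\Psi .
\end{equation}
Let $\mathbb A$ be the ring of generic coefficients over $\Z$, with $\Res$ and
$r_{n+1}$ inverted. Over any residue field of $\mathbb A$, the quotient by
$F_1,\dots,F_{n+1}$ is Artinian Gorenstein with socle in degree $\delta$. So
$\varphi$ pairs its parts of degrees $t$ and $\delta-t$ perfectly. In the field of
fractions of $\mathbb A$, the ratio $\theta:=\Delta_\cS\Delta_{\cS'}/\det\Psi$ does
not depend on the bases $\cS,\cS'$ of these two parts, because its numerator and
denominator are alternating and multilinear in each basis.

Given a prime of $\mathbb A$, choose monomial bases $\cS,\cS'$ over its residue
field. Then $\det\Psi$ does not vanish at that prime, and by (S3) neither does
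$\Delta_\cS\Delta_{\cS'}$. Hence $\theta$ is a unit of $\mathbb A$. Resultants are
irreducible over $\Z$ \cite{Jou91}, so $\theta=\pm\Res^a\,r_{n+1}^b$ for some
integers $a,b$. By (S2), the degree of $\theta$ in $F_{n+1}$ is
$$h(t')+h(\delta-t-D_{n+1})+k=h(t)+h(\rho-1-t)=D_1\cdots D_n,$$
where $\rho:=\sum_{i\le n}(D_i-1)$. The last equality holds because the differences
$h(j)-h(j-1)$ are symmetric under $j\mapsto\rho-j$ and add up to $D_1\cdots D_n$.
The same count applies to each $F_i$, so $\theta$ has the multidegree of $\Res$. As
$r_{n+1}$ does not involve $F_{n+1}$, we get $a=1$ and then $b=0$. This proves
\eqref{dual}.

Since $s=\sum_{\lambda\in\Lambda^i}\lambda(s)P_\lambda$ in $A_i$, we have
$\Psi=V_\cS(\Lambda^i)\,\Omega_i\,V_{\cS'}(\Lambda^i)^T$ for every $i$. With new
variables $u_i$ and $\Lambda^\bullet:=\bigcup_i\Lambda^i$, it follows that
$$(u_1+\dots+u_{n+1})\,\Psi=V_\cS(\Lambda^\bullet)\,
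\Big(\bigoplus_iu_i\Omega_i\Big)\,V_{\cS'}(\Lambda^\bullet)^T.$$
We take determinants, apply the Cauchy--Binet formula twice, and compare the
coefficients of $u_1^{p_1}\cdots u_{n+1}^{p_{n+1}}$. Together with \eqref{dual},
this gives the statement.
\end{proof}

For $t=\delta$, Identity \eqref{dual} is the known expression of a residue as a
subresultant divided by the resultant; see \cite{DK05}. For other $t$ it is closely
related to the formulas for the resultant in \cite{Jou97,DD01}.

If $t>\delta-\min_iD_i$, we may take $\cS'=\cM_{\delta-t}$. Then
$\Delta_{\cS'}=\pm1$, and the sums compute $\Delta_\cS$ itself. In the other degrees,
$\Delta_{\cS'}$ is given in roots by Theorem~\ref{main}.

\begin{corollary}\label{jac}
Assume that the roots of $\bF$ are simple and affine, and let $F_{n+1}$ be
arbitrary. For $\cS$ and $\cS'$ as above,
$$\Delta_\cS\,\Delta_{\cS'}=\pm\,r_{n+1}^{D_{n+1}}\sum_{I\subset Z,\ |I|=k}
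\det V_\cS(I)\,\det V_{\cS'}(I)\,
\frac{\prod_{\xi\notin I}f_{n+1}(\xi)}{\prod_{\xi\in I}J(\xi)}.$$
\end{corollary}

\begin{proof}
If $\Res\ne0$, apply \eqref{dual} and the Cauchy--Binet formula to
$\Psi=V_\cS(Z)\,\Omega_{n+1}V_{\cS'}(Z)^T$, and use the classical Poisson formula
$\Res=r_{n+1}^{D_{n+1}}\prod_{\xi\in Z}f_{n+1}(\xi)$. Both sides are polynomials in
the coefficients of $F_{n+1}$, so the identity also holds when $\Res=0$.
\end{proof}

\begin{example}
Let $f_1=x_1^2-1$, $f_2=x_2^2-1$ and $f_3=c_0+c_1x_1+c_2x_2$, in characteristic
different from $2$. Take $t=\delta=2$, $\cS=\{x_1x_2\}$ and $\cS'=\{1\}$. The roots
are $(\pm1,\pm1)$ and $J=4x_1x_2$, so Corollary~\ref{jac} gives
$$\pm\Delta_\cS=\frac14\sum_{\xi\in Z}\ \prod_{\zeta\ne\xi}f_3(\zeta)
=c_0(c_0^2-c_1^2-c_2^2)
=\det\begin{pmatrix}c_0&c_1&c_2\\c_1&c_0&0\\c_2&0&c_0\end{pmatrix}.$$
The last matrix is that of $f_3,x_1f_3,x_2f_3$ modulo the span of $f_1,f_2,x_1x_2$,
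in agreement with the definition.
\end{example}

\end{document}
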